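\documentclass[runningheads,envcountsame]{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\eps}{\varepsilon}

\title{An Asymptotic Approximation Scheme for Generalized Malleable Scheduling under Submodular Processing Speeds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{An Asymptotic Scheme for Generalized Malleable Scheduling}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
A malleable job runs simultaneously on a set of machines chosen by the scheduler, at a speed that depends on both the job and the set. We give an asymptotic fully polynomial approximation scheme for minimizing the makespan under arbitrary submodular speeds. If some assignment has maximum machine load $L$ and maximum processing time $t$, our algorithm finds a schedule of makespan $(1+\eps)L+\mathrm{poly}(1/\eps)\,t$, using only value queries. The additive term does not depend on the number of jobs or machines. Earlier guarantees lose a large constant factor for $M^\natural$-concave speeds and a logarithmic factor for submodular speeds, however short the jobs are. The scheme extends to fractionally subadditive speeds and, with a logarithmic factor in the additive term only, to subadditive speeds. We also obtain a $(1+\eps)$-speed constant-factor approximation for maximum flow time, and a $(1+\eps)$-approximation for submodular max-min allocation in which each item is shared by a constant number of agents.
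\end{abstract}

\section{Introduction}

Many tasks finish sooner when several machines work on them together. In the \emph{malleable} (or \emph{moldable}) model of Du and Leung~\cite{DL}, the scheduler picks a set of machines for every job, and these machines process the job during one common time interval. For identical machines, constant-factor approximations go back to Turek, Wolf and Yu~\cite{TWY}.

A constant factor says little about a long workload made up of comparatively short jobs. There one hopes to lose only the length of a few jobs. Guarantees of this form are known for the two classical special cases. Jansen~\cite{Jansen}, following the strip packing scheme of Kenyon and R\'emila~\cite{KR}, gave an asymptotic fully polynomial approximation scheme for malleable jobs on identical machines. Lenstra, Shmoys and Tardos~\cite{LST} showed that sequential jobs on unrelated machines can be scheduled with an additive error of one processing time.

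Fotakis, Matuschke and Papadigenopoulos~\cite{FMP1,FMP2,FMP3} combined parallelism with heterogeneous machines. In their \emph{generalized malleable scheduling} model, the speed of a job is a set function of its machines. They obtained an $O(\log\min\{n,m\})$-approximation for submodular speeds, with $n$ jobs and $m$ machines~\cite{FMP2}. For the subclass of $M^\natural$-concave speeds, they approximated the maximum machine load within a factor of $193$~\cite{FMP3}. Turning an assignment into a schedule costs them a further factor of $2e/(e-1)$. To our knowledge, no guarantee in this model tends to $1$ as the jobs become short, even for $M^\natural$-concave speeds. We prove such a guarantee for all submodular speeds.

\subsection{Generalized Malleable Scheduling and Main Results}

Let $J$ be a set of $n$ jobs and $M$ a set of $m$ machines. Job $j$ has a \emph{speed function} $g_j:2^M\to\mathbb{R}_{\ge0}$, not identically zero, with $g_j(\emptyset)=0$. Its \emph{processing time} on $S\subseteq M$ is $f_j(S):=1/g_j(S)$. An \emph{assignment} $\mathbf S=(S_j)_{j\in J}$ gives each job a set of machines. Its \emph{load} and its \emph{longest processing time} are
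\[
L(\mathbf S):=\max_{i\in M}\sum_{j:\,i\in S_j}f_j(S_j)
\qquad\text{and}\qquad
t(\mathbf S):=\max_{j\in J}f_j(S_j).
\]
A \emph{schedule} also gives job $j$ a time interval of length $f_j(S_j)$, such that jobs with a common machine do not overlap. Its \emph{makespan}, the time at which the last job ends, is at least $L(\mathbf S)$. Our main result is the following.

\begin{theorem}\label{thm:main}
For submodular speeds given by value oracles and $\eps\in(0,1/2]$, there is a randomized algorithm that always returns a schedule of makespan at most
\[
(1+\eps)\,L(\mathbf S)+O\big(\eps^{-7}\log(1/\eps)\big)\,t(\mathbf S)
\]
for every assignment $\mathbf S$. Its expected running time is polynomial in the input size and $1/\eps$.
\end{theorem}

The speeds need not be monotone. The theorem compares a schedule with an \emph{assignment}, so it also shows that the need to synchronize machines is asymptotically free. Since $t(\mathbf S)\le L(\mathbf S)$, a fixed $\eps$ gives a constant-factor approximation for submodular speeds, which was asked for in~\cite{FMP3}. Some additive term is unavoidable: the submodular speeds $g_j(S)=\max_{i\in S}1/p_{ij}$ describe unrelated machine scheduling, where any ratio below $3/2$ is NP-hard~\cite{LST}.

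With the stronger oracles defined in Section~\ref{sec:classes}, the leading factor $1+\eps$ persists for more general speeds.

\begin{theorem}\label{thm:general}
Theorem~\ref{thm:main} also holds for fractionally subadditive speeds given by demand and support oracles. For subadditive speeds given by demand oracles, it holds with the additive term multiplied by $\log(2m)$.
\end{theorem}

\subsection{Speed Functions and Oracles}\label{sec:classes}

For $w\in\mathbb{R}^M$ we write $w(A):=\sum_{i\in A}w_i$. A speed function $g$ is
\begin{itemize}
\item \emph{submodular} if $g(A\cup B)+g(A\cap B)\le g(A)+g(B)$ for all $A,B\subseteq M$;
\item \emph{fractionally subadditive} if every $T\subseteq M$ has a \emph{supporting vector} $w\in\mathbb{R}^T$, that is, $w(T)=g(T)$ and $w(A)\le g(A)$ for all $A\subseteq T$;
\item \emph{subadditive} if $g(A\cup B)\le g(A)+g(B)$ for all disjoint $A,B\subseteq M$.
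\end{itemize}
Each class contains the previous one, and $M^\natural$-concave functions are submodular. Write $g(i\mid T):=g(T\cup\{i\})-g(T)$. If $g$ is submodular and $T$ is built up one element at a time, then the marginal values at the times of insertion form a supporting vector of $T$.

A \emph{value oracle} returns $g(T)$ and is always assumed. A \emph{demand oracle} returns a maximizer of $g(T)-p(T)$ for given prices $p$. A \emph{support oracle} returns a supporting vector of a given set.

\subsection{Techniques and Related Work}

There are two obstacles. First, a job may occupy arbitrarily many machines, so independent rounding of a linear program has an additive error that grows with $m$. Second, a small load does not make a short schedule. For example, take $r$ unit-time jobs and one machine for each pair of them, required by both. With $N$ copies of every job, the load is $2N$ but the makespan is $rN$. Running all jobs sequentially does not help, because a job can be $m$ times slower on a single machine.

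For the second obstacle, we stretch parallel jobs into common time slots in which they need only a small fraction of their machines. This builds on the transformation of~\cite{FMP2}, which combines supporting vectors with the rounding of~\cite{LST}.

For the first, we prove a \emph{selection theorem} (Theorem~\ref{thm:select}). If every job may give up an $\eps$ fraction of its value, then the rounding error is independent of how many machines the jobs use. The proof uses the partial resampling method of Harris and Srinivasan~\cite{HS}, which refines the algorithm of Moser and Tardos~\cite{MT}, with the level-by-level counting of Kolipaka and Szegedy~\cite{KS}. The packing bounds of~\cite{HS} depend on the column sums of the constraint matrix, which are unbounded here. Our new ingredient is to let each machine rank its users by value per unit of demand. This bounds the total influence of a job on the \emph{losses of the other jobs}. Priorities based on size appear in earlier rounding schemes, for packing programs~\cite{BKNS} and for the restricted submodular Santa Claus problem~\cite{BGR}.

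\subsection{Organization of the Paper}

Section~\ref{sec:lp} introduces and solves a linear program. Section~\ref{sec:overview} outlines its rounding and derives Theorems~\ref{thm:main} and~\ref{thm:general}. Section~\ref{sec:steps} analyzes the rounding steps, and Section~\ref{sec:apps} treats flow time and fair allocation.

From now on $1/\eps$ is an integer and $\eps\le1/10$. We prove bounds with a leading factor $1+O(\eps)$, and the stated results follow by rescaling $\eps$.

\section{The Configuration LP}\label{sec:lp}

A \emph{configuration} of job $j$ is a pair $(T,w)$, where $\emptyset\ne T\subseteq M$ and $w\in\mathbb{R}_{>0}^T$, such that
\begin{equation}\label{eq:support}
g_j(A)\ge w(A)\qquad\text{for all }A\subseteq T.
\end{equation}
Its \emph{duration} is $1/w(T)$. For bounds $C$ and $D$, the following system has a variable $x_j(T,w)\ge0$ for each configuration of $j$ of duration at most $D$. We only consider solutions with finite support.
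\begin{equation}\tag{LP$(C,D)$}
\begin{aligned}
\sum_{(T,w)}x_j(T,w)&=1&&\forall j\in J,\\
\sum_{j\in J}\ \sum_{(T,w):\,i\in T}\frac{x_j(T,w)}{w(T)}&\le C&&\forall i\in M.
\end{aligned}
\end{equation}
We avoid the usual constant-factor loss of submodular optimization by allowing longer durations. For $t>0$, let $D(t):=t/\eps^2$ for submodular or fractionally subadditive speeds, and $D(t):=2\lceil\log_2(2m)\rceil\,t/\eps$ for subadditive speeds.

\begin{lemma}\label{lem:pricing}
Let $j\in J$, $t>0$ and $p\in\mathbb{R}_{>0}^M$ be given, and let $S$ be an unknown set with $f_j(S)\le t$. In polynomial time one can find a configuration $(T,w)$ of $j$ of duration at most $D(t)$ with
\[
p(T)/w(T)\le(1+3\eps)\,p(S)f_j(S).
\]
\end{lemma}

\begin{proof}
Write $g:=g_j$ and $c:=p(S)/g(S)$.

\emph{Submodular speeds.} We grow $1/\eps$ disjoint sets $T_r$, initially empty, as in the simultaneous greedy method of~\cite{FHK}. While $\sum_rg(T_r)<\eps/t$, consider the pairs $(i,r)$ with $i$ unused and $g(i\mid T_r)>0$. Choose one that minimizes $p_i/g(i\mid T_r)$, set $w_i:=g(i\mid T_r)$, and add $i$ to $T_r$.

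Consider an iteration. Since the sets $T_r$ are disjoint, submodularity gives
\[
\textstyle\sum_r g(T_r\cup S)\ge(1/\eps-1)\,g(S)+g\big(S\cup\bigcup_rT_r\big).
\]
So $g(T_r\cup S)\ge(1-\eps)g(S)$ for some $r$. A machine $i$ that lies in another set $T_{r'}$ has $g(i\mid T_r)\le w_i$, by the greedy choice and submodularity. Hence
\[
(1-\eps)g(S)\le g(T_r)+\sum_{i\in S\setminus T_r}g(i\mid T_r)
\le\sum_{r'}g(T_{r'})+\sum_{i\in S\text{ unused}}g(i\mid T_r).
\]
The first sum on the right is below $\eps/t\le\eps g(S)$, so the second is at least $(1-2\eps)g(S)$. Thus an eligible pair exists, and the chosen pair has $p_i/w_i\le c/(1-2\eps)\le(1+3\eps)c$. At the end we return the set $T_r$ of largest speed. It has $w(T_r)=g(T_r)\ge\eps^2/t$, and $w$ is a supporting vector of it.

\emph{Fractionally subadditive speeds.} Let $h(\lambda):=\max_T\{g(T)-p(T)/\lambda\}$. By subadditivity, $h$ vanishes at $\lambda=\min_ip_i/g(\{i\})$. For $\lambda\ge c/(1-\eps)$ we have $h(\lambda)\ge\eps g(S)\ge\eps/t$. Starting from the first value and repeatedly multiplying by $1+\eps$, we therefore find $\lambda\le(1+3\eps)c$ with $h(\lambda)\ge\eps/t$. A maximizer $T$ satisfies $g(T)\ge\eps/t$ and $p(T)\le\lambda g(T)$. We take a supporting vector of $T$ and delete the machines of non-positive weight.

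\emph{Subadditive speeds.} We find $\lambda$ in the same way, put $h:=h(\lambda)$, and add a uniform surcharge to the prices, as in~\cite{Dob}. Let $z_r:=2^rh/(2m)$, and let $T_r$ attain
\[
H_r:=\max_T\{g(T)-p(T)/\lambda-z_r|T|\}.
\]
Then $H_0\ge h/2$, and $H_r=0$ for $r=\lceil\log_2(2m)\rceil$. Also $H_r-H_{r+1}\le z_r|T_r|$. So some $r$ has $z_r|T_r|\ge h/(2\lceil\log_2(2m)\rceil)\ge1/D(t)$. We return $T_r$ with $w_i:=p_i/\lambda+z_r$. For $A\subseteq T_r$, optimality of $T_r$ and subadditivity give
\[
w(A)\le g(T_r)-g(T_r\setminus A)\le g(A).
\]
Finally, $w(T_r)\ge1/D(t)$ and $p(T_r)/w(T_r)\le\lambda$.\qed
\end{proof}

The next lemma is a standard use of exponential prices (cf.~\cite{PST}). We state it generally because we need it again in Section~\ref{sec:apps}.

\begin{lemma}\label{lem:average}
Let $v_j^*\in\mathbb{R}_{\ge0}^M$, $j\in J$, be unknown vectors whose sum is at most $C$ in every coordinate. Suppose that a routine, given $j$ and $p>0$, returns $v\in[0,D]^M$ with $\langle p,v\rangle\le\gamma\langle p,v_j^*\rangle$. With $R:=\lceil\eps^{-2}\ln(2m)\max\{1,D/(\gamma C)\}\rceil$ calls per job, one obtains averages $\bar v_j$ of the returned vectors whose sum is at most $(1+4\eps)\gamma C$ in every coordinate.
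\end{lemma}

\begin{proof}
Let $\eta:=\ln(2m)/(\eps\gamma C)$ and start with $\ell=0$. In each of $R$ rounds, go through the jobs. For each job call the routine with the current prices $p_i=e^{\eta\ell_i}$, and add $v/R$ to $\ell$.

Since $\eta D/R\le\eps$, one call raises $\Phi:=\sum_ip_i$ by at most $(1+\eps)\eta\langle p,v\rangle/R$. Prices never fall. So a round that takes $\Phi$ to $\Phi'$ satisfies $\Phi'-\Phi\le u\Phi'$, where $u:=(1+\eps)\eta\gamma C/R\le1.1\eps$. At the end $\Phi\le me^{Ru/(1-u)}$, and hence
\[
\ell_i\le\eps\gamma C+\frac{1+\eps}{1-u}\,\gamma C\le(1+4\eps)\gamma C
\]
for every machine $i$.\qed
\end{proof}

Apply Lemma~\ref{lem:average} with $v_j^*=f_j(S_j)\mathbf 1_{S_j}$ and $v=\mathbf 1_T/w(T)$, where $(T,w)$ comes from Lemma~\ref{lem:pricing}. This gives the result of this section.

\begin{lemma}\label{lem:lp}
Let $t\le C$ be given, and suppose that some assignment has $L(\mathbf S)\le C$ and $t(\mathbf S)\le t$. Then a solution to \textup{LP}$((1+9\eps)C,D(t))$ can be found in polynomial time.
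\end{lemma}

\section{Overview of the Algorithm}\label{sec:overview}

We round a solution $x$ of LP$(C,D)$ in three steps. They use the speeds only through~\eqref{eq:support}. Let $K$ be the smallest positive integer with
\begin{equation}\label{eq:K}
3(K+1)\le\eps^2(1+\eps/3)^K,
\end{equation}
so that $K=O(\eps^{-1}\log(1/\eps))$.

In Step~1 we divide the time of each machine into a number of common slots, followed by a tail for sequential jobs. We then rewrite $x$ as a distribution over \emph{options} for each job. An option asks either for one particular slot on a set of machines, or for their tails.

In Step~2 we choose one option per job. The following theorem does this while almost preserving all loads, however many resources an option uses.

\begin{theorem}[Selection]\label{thm:select}
Let each job $j$ have its own finite set $O_j$ of options, with a probability distribution $(q_o)_{o\in O_j}$. Let option $o$ use a set $E_o$ of resources, with a demand $d_{oe}\in(0,\Delta]$ and a share $\nu_{oe}\ge0$ for each $e\in E_o$, where $\sum_{e\in E_o}\nu_{oe}\le1$. Suppose that $\sum_{o:\,e\in E_o}q_od_{oe}\le c_e$ for every resource $e$. In expected polynomial time one can find $o_j\in O_j$ and $E_j'\subseteq E_{o_j}$ for all $j$ such that
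\begin{enumerate}
\item $\sum_{e\in E_{o_j}\setminus E_j'}\nu_{o_je}\le\eps$ for every job $j$, and
\item $\sum_{j:\,e\in E_j'}d_{o_je}\le(1+\eps)c_e+K\Delta$ for every resource $e$.
\end{enumerate}
\end{theorem}

After Step~2, a job in a slot holds a small fraction of each of many machines. In Step~3 we replace these fractions by whole machines. We also assign each job that chose the tails to a single machine. Together, the steps prove the following.

\begin{theorem}\label{thm:round}
From a solution of \textup{LP}$(C,D)$ one can compute a schedule of makespan at most $(1+12\eps)C+4K\eps^{-4}D$, in expected time polynomial in the size of the solution and $1/\eps$.
\end{theorem}

\begin{proof}[of Theorems~\ref{thm:main} and~\ref{thm:general}]
Running the jobs one after another, each on its fastest machine, gives makespan $U:=\sum_j\min_if_j(\{i\})$. So only assignments with $L(\mathbf S)<U$ matter. By subadditivity, every assignment has $t(\mathbf S)\ge U/(nm)$.

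We try all pairs $t\le C$ from the geometric grid of ratio $1+\eps$ between $U/(nm)$ and $(1+\eps)U$. For each pair we run the algorithm of Lemma~\ref{lem:lp}, discard the pair if it fails, and otherwise apply Theorem~\ref{thm:round}. We return the best schedule seen, including the sequential one. For any $\mathbf S$ with $L(\mathbf S)<U$, some pair exceeds $(t(\mathbf S),L(\mathbf S))$ by a factor between $1$ and $1+\eps$ in each entry. That pair yields makespan at most $(1+O(\eps))L(\mathbf S)+O(K\eps^{-4})\,D(t(\mathbf S))$.\qed
\end{proof}

\section{Description and Analysis of the Rounding Steps}\label{sec:steps}

Fix a solution $x$ of LP$(C,D)$. No machine has load above $nD$, so we may assume $C\le nD$. Define
\[
\Delta:=2D/\eps^2\qquad\text{and}\qquad\tau:=K\Delta/\eps .
\]

\subsection{Step 1: From Configurations to Slots}

Call a machine $i\in T$ \emph{heavy} in the configuration $(T,w)$ if $w_i\ge\eps/\tau$, and \emph{light} otherwise. Split the load of machine $i$ in $x$ into the part $a_i$ from configurations in which it is light and the part $b_i$ from those in which it is heavy. Thus $a_i+b_i\le C$.

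Let $k_i$ be the smallest positive multiple of $\lceil\eps C/\tau\rceil$ with $k_i\tau\ge a_i$. The numbers $k_i$ take at most $1/\eps$ different values, and
\begin{equation}\label{eq:slots}
k_i\tau\le a_i+\eps C+\tau .
\end{equation}
The resources of machine $i$ are its \emph{slots} $(i,1),\dots,(i,k_i)$ and its \emph{tail} $(i,0)$.

Partition the machine set of each configuration $(T,w)$ into at most $2/\eps$ \emph{parts}. One part consists of the heavy machines, and the light machines are grouped by the value of $k_i$. Give part $P$ the probability $x_j(T,w)\,w(P)/w(T)$ and the duration $1/w(P)$. Their product is $x_j(T,w)/w(T)$, so the expected load of every machine is unchanged.

Next, discard every part with $w(P)<\eps^2w(T)/2$. Each job loses probability at most $\eps$, which we restore by scaling its remaining probabilities by a factor of at most $1/(1-\eps)$. All remaining parts have duration at most $\Delta$.

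A heavy part $P$ becomes one option, which uses the tails $(i,0)$ for $i\in P$. A light part $P$ whose machines have $k_i=k$ becomes $k$ equally likely options. The $s$-th of them uses the slots $(i,s)$ for $i\in P$. In both cases, the resource of machine $i$ has demand $1/w(P)$ and share $w_i/w(P)$. Since the light load of machine $i$ is spread evenly over its $k_i$ slots, we obtain the following.

\begin{lemma}\label{lem:options}
The options satisfy the assumptions of Theorem~\ref{thm:select} with $c_{(i,0)}=b_i/(1-\eps)$ and $c_{(i,s)}=\tau/(1-\eps)$ for $1\le s\le k_i$.
\end{lemma}

\subsection{Step 2: Selecting and Trimming Options}

We now prove Theorem~\ref{thm:select}. Assume that $q_o>0$ for all options, so $c_e>0$ for every resource in use. For each resource $e$, fix a linear order $\prec_e$ on the options using $e$, by non-increasing $\nu_{oe}/d_{oe}$. Thus
\begin{equation}\label{eq:order}
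o'\prec_eo\quad\Longrightarrow\quad d_{o'e}\,\nu_{oe}\le\nu_{o'e}\,d_{oe}.
\end{equation}

Suppose that one option is selected for each job. A selected option $o$ is \emph{blocked} at $e\in E_o$ if its demand on $e$, together with those of the selected options $o'\prec_eo$, exceeds $(1+\eps)c_e+K\Delta$. It is \emph{bad} if its shares at the resources where it is blocked sum to more than $\eps$.

Let $E_j'$ consist of the resources at which the option of $j$ is not blocked. At each resource, the unblocked options form a prefix of the selected ones, so the second condition of the theorem holds. The first holds if no option is bad.

The algorithm first samples an option for each job, independently according to $q$. As long as some option is bad, it takes the first bad option $o$ and performs the following \emph{iteration}, which we say is \emph{started} by $o$.
\begin{enumerate}
\item Choose a resource $e$ at which $o$ is blocked, with probability proportional to $\nu_{oe}$.
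\item Draw a set $Y$ of $K$ selected options $o'\prec_eo$. They are drawn one at a time without replacement, with probabilities proportional to $d_{o'e}$.
\item Discard $o$ and the options in $Y$, and sample new options for their $K+1$ jobs.
\end{enumerate}
We call $(o,Y)$ the \emph{label} of the iteration, and say that it \emph{involves} these $K+1$ jobs.

The selected options preceding $o$ at $e$ have total demand above $(1+\eps)c_e+(K-1)\Delta$. So at each of the $K$ draws, the remaining ones have total demand above $(1+\eps)c_e$. Conditioned on the past, an iteration started by $o$ therefore draws $Y$ with probability at most
\[
Q(o,Y):=\sum_{e:\,Y\prec_eo}\frac{\nu_{oe}}{\eps}\cdot K!\prod_{o'\in Y}\frac{d_{o'e}}{(1+\eps)c_e}.
\]
Here $Y\prec_eo$ means that $o$ and all options of $Y$ use $e$, and that all options of $Y$ precede $o$ there. The \emph{weight} of a label is
\[
\omega(o,Y):=Q(o,Y)\cdot q_o\prod_{o'\in Y}q_{o'} .
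\]
The next lemma is the only place where the choice of the orders matters.

\begin{lemma}\label{lem:weight}
For every job $j$, the labels involving $j$ have total weight at most $(K+1)\beta$, where $\beta:=\eps^{-1}(1+\eps)^{-K}$.
\end{lemma}

\begin{proof}
For any resource $e$ we have $\sum_YK!\prod_{o'\in Y}q_{o'}d_{o'e}\le c_e^K$, where $Y$ ranges over the $K$-sets of options using $e$. So for a fixed option $o$,
\[
\sum_Y\omega(o,Y)\le\beta q_o\sum_e\nu_{oe}\le\beta q_o .
\]
Now fix an option $o'$. In the same way, $\sum_{Y\ni o'}K!\prod_{o''\in Y\setminus\{o'\}}q_{o''}d_{o''e}\le Kc_e^{K-1}$. Using~\eqref{eq:order}, we get
\begin{align*}
\sum_{(o,Y):\,o'\in Y}\omega(o,Y)
&\le K\beta q_{o'}\sum_{e\in E_{o'}}\frac1{c_e}\sum_{o:\,o'\prec_eo}q_o\,d_{o'e}\,\nu_{oe}\\
&\le K\beta q_{o'}\sum_{e\in E_{o'}}\frac{\nu_{o'e}}{c_e}\sum_{o:\,o'\prec_eo}q_o\,d_{oe}
\ \le\ K\beta q_{o'} .
\end{align*}
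Summing both bounds over the options of $j$ proves the lemma.\qed
\end{proof}

To count the iterations, we encode each by the iterations that led to it. A \emph{trace} is a finite sequence $F_0,F_1,\dots$ of non-empty sets of labels such that
\begin{itemize}
\item $F_0$ consists of one label,
\item the labels within each $F_h$ involve disjoint sets of jobs, and
\item each label of $F_{h+1}$ shares a job with some label of $F_h$.
\end{itemize}
Its weight is the product of the weights of all its label occurrences.

A \emph{chain} is a sequence of iterations, increasing in time, in which consecutive iterations involve a common job. The \emph{history} of an iteration $\sigma$ consists of the iterations that lie on a chain ending in $\sigma$. The \emph{depth} of such an iteration is the largest number of links in a chain from it to $\sigma$. Let $F_h$ be the set of labels at depth $h$. If two iterations of the history share a job, the earlier one is deeper. The successor of an iteration on a longest chain has depth exactly one less. Hence $F_0,F_1,\dots$ is a trace, which we call the trace of $\sigma$.

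\begin{lemma}\label{lem:trace}
Different iterations have different traces. The probability that a given trace occurs is at most its weight.
\end{lemma}

\begin{proof}
Suppose that an iteration at depth $h$ involves job $j$. Every earlier iteration involving $j$ lies in the history and is deeper. Every later iteration of the history involving $j$ is less deep. So the iteration discards the $(r+1)$-st sample of $j$, where $r$ counts the labels involving $j$ in $F_{h+1},F_{h+2},\dots$. In particular, the trace of $\sigma$ determines the samples discarded by $\sigma$. This proves the first claim.

Now fix a trace. If it occurs, then each occurrence of a label $(o,Y)$ in it imposes the following conditions.
\begin{itemize}
\item For each $o'\in Y\cup\{o\}$, a specified sample of the corresponding job equals $o'$. When this sample is drawn, the condition is met with probability $q_{o'}$.
\item The specified sample of the job of $o$ starts an iteration, and this iteration draws $Y$. When the draw is made, the condition is met with probability at most $Q(o,Y)$.
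\end{itemize}
Different occurrences specify different samples, and each iteration is started by exactly one sample. So every random choice of the algorithm is subject to at most one condition, which is determined before the choice is made.

Consider a process that begins at $1$. It drops to $0$ when a random choice violates its condition, and is divided by the stated probability bound when a random choice meets its condition. This is a non-negative supermartingale. If the trace occurs, the process reaches the reciprocal of the weight of the trace. The second claim follows from the maximal inequality for non-negative supermartingales.\qed
\end{proof}

\begin{lemma}\label{lem:terminate}
The expected number of iterations is at most $\eps n/2$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:trace}, it suffices to bound the total weight of all traces. Let $\alpha:=\eps/2$. Since $(1+\alpha)(1+\eps/3)\le1+\eps$, inequality~\eqref{eq:K} gives
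\begin{equation}\label{eq:alpha}
(1+\alpha)^{K+1}(K+1)\beta\le\frac{3(K+1)}{2\eps(1+\eps/3)^K}\le\alpha .
\end{equation}

For $A\subseteq J$, consider the sequences $F_1,\dots,F_h$ of possibly empty sets of labels that satisfy the last two conditions for a trace, and in which every label of $F_1$ involves a job of $A$. Let $Z_h(A)$ be their total weight. We claim that $Z_h(A)\le(1+\alpha)^{|A|}$.

This is clear for $h=0$. For $h\ge1$, each job of $A$ is involved in at most one label of $F_1$, and $F_1$ involves $(K+1)|F_1|$ jobs. By induction, Lemma~\ref{lem:weight} and~\eqref{eq:alpha},
\begin{align*}
Z_h(A)&\le\sum_{F_1}\prod_{(o,Y)\in F_1}(1+\alpha)^{K+1}\omega(o,Y)\\
&\le\big(1+(1+\alpha)^{K+1}(K+1)\beta\big)^{|A|}\le(1+\alpha)^{|A|}.
\end{align*}
Letting $h$ grow, we see that all traces together have weight at most $\sum_{(o,Y)}(1+\alpha)^{K+1}\omega(o,Y)\le\alpha n$.\qed
\end{proof}

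Each iteration takes polynomial time, so Theorem~\ref{thm:select} is proved.

\subsection{Step 3: Constructing the Schedule}

We use two classical rounding results, both of which run in polynomial time. Let $y_{ij},p_{ij},w_{ij}\ge0$.
\begin{description}
\item[(R1)] If $\sum_iy_{ij}=1$ for every job $j$, then each job can be assigned to one machine $i$ with $y_{ij}>0$, so that the jobs on each machine $i$ have total size at most $\sum_jp_{ij}y_{ij}+\max\{p_{ij}:y_{ij}>0\}$~\cite{LST,ST}.
\item[(R2)] If $\sum_jy_{ij}\le1$ for every machine $i$, then there are disjoint sets $S_j\subseteq\{i:y_{ij}>0\}$ with $\sum_{i\in S_j}w_{ij}\ge\sum_iw_{ij}y_{ij}-\max\{w_{ij}:y_{ij}>0\}$ for every job $j$~\cite{BD}.
\end{description}

Apply Theorem~\ref{thm:select} to the options of Lemma~\ref{lem:options}. For job $j$, let $d_j$ and $w_{ij}$ be the duration and the weights of its selected part. Let $P_j$ be the set of machines that it keeps. The first condition of Theorem~\ref{thm:select} gives
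\begin{equation}\label{eq:work}
d_j\sum_{i\in P_j}w_{ij}\ge1-\eps .
\end{equation}
We have $(1+\eps)/(1-\eps)\le1+3\eps$ and $K\Delta=\eps\tau$. So the demands kept on any slot sum to at most $\tau':=(1+4\eps)\tau$. Those kept on the tail of machine $i$ sum to at most $(1+3\eps)b_i+\eps\tau$.

\begin{lemma}\label{lem:parallel}
For each $s\ge1$, the jobs that selected slot $s$ can be given disjoint sets $S_j\subseteq P_j$ with $f_j(S_j)\le(1+10\eps)\tau$.
\end{lemma}

\begin{proof}
For these jobs, set $y_{ij}:=d_j/\tau'$ if $i\in P_j$, and $y_{ij}:=0$ otherwise. Then $\sum_jy_{ij}\le1$ for every machine. All machines of $P_j$ are light. By (R2), \eqref{eq:support} and~\eqref{eq:work}, we obtain disjoint sets with
\[
g_j(S_j)\ge\frac{1-\eps}{\tau'}-\frac\eps\tau\ge\frac{1-3\eps}{(1+4\eps)\tau}\ge\frac1{(1+10\eps)\tau},
\]
as required.\qed
\end{proof}

\begin{lemma}\label{lem:sequential}
The jobs that selected tails can be assigned to single machines so that machine $i$ receives load at most $(1+10\eps)b_i+\tau+\tau/\eps$.
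\end{lemma}

\begin{proof}
For $i\in P_j$, set $y_{ij}:=w_{ij}/\sum_{i'\in P_j}w_{i'j}$ and $p_{ij}:=1/w_{ij}$. Set $y_{ij}:=0$ otherwise. All machines of $P_j$ are heavy, so $f_j(\{i\})\le p_{ij}\le\tau/\eps$. By~\eqref{eq:work} we have $p_{ij}y_{ij}\le d_j/(1-\eps)$. Hence
\[
\sum_jp_{ij}y_{ij}\le\frac{(1+3\eps)b_i+\eps\tau}{1-\eps}\le(1+10\eps)b_i+\tau ,
\]
and (R1) gives the claim.\qed
\end{proof}

Start all jobs of slot $s$ at time $(s-1)(1+10\eps)\tau$. They use only machines with $k_i\ge s$. Machine $i$ is therefore free from time $k_i(1+10\eps)\tau$ on, and it then processes its jobs from Lemma~\ref{lem:sequential} in any order. This is a feasible schedule. By~\eqref{eq:slots}, machine $i$ finishes by time
\[
(1+10\eps)(a_i+b_i+\eps C+\tau)+\tau+\tau/\eps\le(1+12\eps)C+2\tau/\eps .
\]
Since $2\tau/\eps=4K\eps^{-4}D$, this proves Theorem~\ref{thm:round}.

\section{Flow Time and Fair Allocations}\label{sec:apps}

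Suppose that jobs have release dates. The \emph{flow time} of a job is its completion time minus its release date. For sequential jobs on unrelated machines, the maximum flow time can be approximated within a constant factor, even online, on machines that are $1+\eps$ times faster~\cite{ABFGK}. Theorem~\ref{thm:main} extends the offline guarantee to malleable jobs.

\begin{corollary}
For submodular speeds, one can compute in expected polynomial time a schedule for machines that are $1+\eps$ times faster, whose maximum flow time is at most $\mathrm{poly}(1/\eps)$ times the optimum $F^*$ for the original machines.
\end{corollary}

\begin{proof}
Let $\Gamma$ be the coefficient of $t(\mathbf S)$ in Theorem~\ref{thm:main}. For a guess $F$, cut time into windows of length $W:=(\Gamma+2)F/\eps$. If $F\ge F^*$, the optimal schedule processes the jobs released in any one window with load at most $W+F$ and processing times at most $F$. Theorem~\ref{thm:main} schedules them within time $(1+\eps)(W+F)+\Gamma F\le(1+2\eps)W$. At speed $1+2\eps$ they fit into the next window, so their flow time is at most $2W$.

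Start with $F=U/(nm)\le F^*$, where $U$ is as in Section~\ref{sec:overview}. Double $F$ until all windows fit. The final guess is at most $2F^*$.\qed
\end{proof}

In \emph{max-min fair allocation}, items are distributed among agents with utility functions $u_j$ so as to maximize the smallest utility. A $\beta$-\emph{augmented} $\alpha$-approximation gives every agent at least $1/\alpha$ times the optimum $V^*$, and gives every item to at most $\beta$ agents. For $M^\natural$-concave utilities, the algorithm of~\cite{FMP3} is a $78$-augmented $193$-approximation. The selection theorem shows that constant augmentation suffices to get arbitrarily close to the optimum, for all monotone submodular utilities.

\begin{theorem}\label{thm:fair}
For monotone submodular utilities with $u_j(\emptyset)=0$, given by value oracles, there is an $O(\eps^{-1}\log(1/\eps))$-augmented $(1+\eps)$-approximation with expected polynomial running time.
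\end{theorem}

\begin{proof}
Let $0<V\le V^*$, and let $(S_j)_j$ be an optimal allocation. Given an agent $j$ and item prices $p>0$, guess the highest price in $S_j$ and ignore all more expensive items. As in~\cite{Wolsey}, greedily add to a set $T$ the item of largest marginal utility per price, until $u_j(T)\ge(1-\eps)V$.

By monotonicity and submodularity, adding item $i$ multiplies $V-u_j(T)$ by at most $1-p_i/p(S_j)$. The items before the last one therefore cost at most $p(S_j)\ln(1/\eps)$, and the last one costs at most $p(S_j)$. Taking the cheapest set over all guesses, we get $p(T)\le\gamma\,p(S_j)$ for $\gamma:=1+\ln(1/\eps)$.

Apply Lemma~\ref{lem:average} with $C=D=1$ to the indicator vectors of these sets. It gives each agent a distribution over sets of utility at least $(1-\eps)V$, under which each item is used at most $(1+4\eps)\gamma$ times in expectation. Regard each set $T$ as an option with unit demands and shares $w_i/w(T)$, where $w\ge0$ is its supporting vector of marginal values. Theorem~\ref{thm:select} leaves every agent utility at least $(1-\eps)^2V$. It uses every item at most $(1+\eps)(1+4\eps)\gamma+K$ times.

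If $V^*>0$, then $V^*$ lies between the smallest positive utility of a single item and the largest utility of the set of all items. We try all $V$ in a geometric grid of ratio $1+\eps$ over this range, and keep the largest that succeeds.\qed
\end{proof}

\section{Conclusion}

Under submodular speeds, choosing integral machine sets and synchronizing them costs only a factor $1+\eps$ and a bounded number of job lengths. The theorem is asymptotic in nature. The absolute ratio that it implies is a very large constant, and it does not improve the factor $2$ for unrelated machines when single jobs are as long as the optimal schedule.

Two questions remain open here. The first is whether the factor $\log m$ for subadditive speeds can be removed from the additive term. The second is the true size of the error. Optimizing $\eps$ in Theorem~\ref{thm:main} gives an error of order $L^{7/8}t^{1/8}$, up to a logarithmic factor in $L/t$. We know of no obstacle to a makespan of $L+t\cdot\mathrm{polylog}(2L/t)$.

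\end{document}
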